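# A short proof of unbiasedness for principal support vector machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Artemiou and Li (2011) proved that, under a linearity condition, the normal vector of a principal support vector machine (PSVM) lies in the central subspace. We give a shorter proof. It holds fixed the set of points that violate the margin, which bounds the hinge loss below by a linear function, and then applies one orthogonality relation. The same calculation proves unbiasedness for nonlinear sufficient dimension reduction. Evaluating the slack in the bound then gives the $\sqrt n$-consistency and asymptotic normality of the linear estimator, without differentiating the risk.

## 1. Introduction

Sufficient dimension reduction [Li (1991), Cook (1998)] asks how much of a predictor $X\in\mathbb R^p$ must be kept in order to describe a response $Y$. Its linear version looks for a $p\times d$ matrix $\eta$, $d<p$, with

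$$Y\perp\!\!\!\perp X\mid \eta^\top X. \tag{1}$$

The central subspace $\mathcal S_{Y|X}$, which we assume to exist, is the smallest column space of such a matrix. The nonlinear version [Cook (2007)] allows a measurable function $\phi$ with

$$Y\perp\!\!\!\perp X\mid \phi(X). \tag{2}$$

Li, Artemiou and Li (2011), henceforth LAL, approach both problems by separating slices of the response with a support vector machine whose penalty is a variance. Their main theorem says that the resulting normal vector belongs to $\mathcal S_{Y|X}$. For later variants, see Artemiou and Dong (2016), Shin et al. (2017) and Shin, Shin and Artemiou (2024).

The established proof descends from Li and Duan (1989) and is written out, in a matrix version, by Lee (2023). It compares a linear score with its conditional mean given $\eta^\top X$. The loss is handled by the conditional Jensen inequality and the penalty by the conditional variance formula. One then shows that the second comparison is strict outside the central subspace.

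In this paper we keep the comparison with the conditional mean, and replace those three steps by one calculation based on

$$(w-r)^+\ \ge\ (w-r)\,I(w>0), \tag{3}$$

where $a^+=\max(a,0)$. Inequality (3) is the supporting line of the hinge, the classical device behind Jensen's inequality itself, and the earlier proof is not long. Using (3) directly nevertheless saves work in three respects. First, the loss and the penalty are disposed of by the same fact, that a residual is orthogonal to functions of the conditioning variables. Second, no case of equality has to be examined, because the squared distance to the competitor appears explicitly. Third, the slack in (3) is exactly the remainder needed for the limit theory, so separate theorems on the gradient and Hessian of the risk become unnecessary.

Section 2 explains the idea by an example. Section 3 proves the main theorem, and Section 4 its nonlinear counterpart. Section 5 treats the asymptotic distribution, with proofs in the Appendix. No result of LAL is used in any proof.

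## 2. Fixing the margin violators: The basic idea

Consider the model $Y=m(X_1)+\varepsilon$, where $X_1,X_2,\varepsilon$ are independent standard normal variables. Let $\tilde Y=\pm1$ record whether $Y$ exceeds a dividing point. We want to see why the score $aX_1+bX_2-t$, with $b\ne0$, is worse than $aX_1-t$.

Mark the points that violate the margin under the second score, namely those with $\tilde Y(aX_1-t)<1$. Now change to the first score, but charge only the marked points, each by its signed shortfall from the margin. By (3), this can only understate the new hinge loss. The points were marked by looking at $X_1$ and $Y$ alone, so $\tilde YX_2$ averages to zero over them. The understated loss therefore equals the old loss, while the variance penalty has risen by $b^2$.

In general, the part of $bX_2$ is played by the residual of the score given the sufficient predictor.

## 3. PSVM for linear sufficient dimension reduction

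Assume that $\Sigma=\operatorname{var}(X)$ is finite and nonsingular, as LAL do implicitly. Fix $\lambda>0$ and disjoint measurable sets $A_1,A_2$, and put $\tilde Y=I(Y\in A_2)-I(Y\in A_1)$. The sets need not exhaust the range of $Y$. The objective function is

$$L(\psi,t)=\psi^\top\Sigma\psi+\lambda E\{1-\tilde Y[\psi^\top(X-EX)-t]\}^+ .$$

The following is Theorem 1 of LAL.

**Theorem 1.** *Let $\eta$ satisfy (1), and let $E(X\mid\eta^\top X)$ be linear in $\eta^\top X$. Then every minimizer $(\psi^*,t^*)$ of $L$ over $\mathbb R^p\times\mathbb R$ has $\psi^*\in\operatorname{span}(\eta)$. In particular, $\psi^*\in\mathcal S_{Y|X}$ when $\eta$ is a basis of the central subspace.*

**Proof.** We may take $EX=0$. By linearity, $U=E(\psi^{*\top}X\mid\eta^\top X)$ equals $\beta^\top X$ for some $\beta\in\operatorname{span}(\eta)$. Put

$$R=\psi^{*\top}X-U,\qquad W=1-\tilde Y(U-t^*).$$

By (1), $E(R\mid Y,\eta^\top X)=E(R\mid\eta^\top X)=0$. Thus $R$ is orthogonal to $U$ and to $\tilde YI(W>0)$, both being functions of $(Y,\eta^\top X)$. By (3),

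$$
\begin{aligned}
L(\psi^*,t^*)&\ge E(U+R)^2+\lambda E[(W-\tilde YR)\,I(W>0)]\\
&=EU^2+ER^2+\lambda EW^+\\
&=L(\beta,t^*)+ER^2 .
\end{aligned}\tag{4}
$$

Minimality forces $ER^2=(\psi^*-\beta)^\top\Sigma(\psi^*-\beta)=0$, so $\psi^*=\beta$. $\square$

The proof requires neither a density nor uniqueness of the minimizer. If $\Sigma$ is singular, $L$ determines $\psi$ only modulo the null space of $\Sigma$, and the proof gives the conclusion in that sense.

LAL remark that the hinge may be replaced by any convex $u:\mathbb R\to\mathbb R$, and the argument covers this too. Subtracting an affine minorant, which contributes equally at $\psi^*$ and $\beta$, we may assume $u\ge0$. With $u'$ the left derivative, replace (3) by

$$u(w-r)\ge[u(w)-u'(w)r]\,I(|w|\le k).$$

Take expectations as in (4), and let $k\to\infty$ by monotone convergence.

## 4. Kernel PSVM for nonlinear dimension reduction

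For $\psi\in L_2(P_X)$, define

$$\Lambda(\psi,t)=\operatorname{var}[\psi(X)]+\lambda E\{1-\tilde Y[\psi(X)-E\psi(X)-t]\}^+ .$$

The kernel PSVM minimizes $\Lambda$ with $\psi$ restricted to a class $\mathcal H$. The next result is Theorem 2 of LAL.

**Theorem 2.** *Let (2) hold, and let $\mathcal H$ be dense in $L_2(P_X)$. If $(\psi^*,t^*)$ minimizes $\Lambda$ over $\mathcal H\times\mathbb R$, then $\psi^*(X)$ is almost surely equal to a measurable function of $\phi(X)$.*

**Proof.** The standard deviation and the hinge term are Lipschitz functions of $\psi\in L_2(P_X)$. Hence $\Lambda(\cdot,t^*)$ is continuous, and $\psi^*$ minimizes it over all of $L_2(P_X)$. Constants do not affect $\Lambda$, so we may take $E\psi^*(X)=0$. Put $U=E[\psi^*(X)\mid\phi(X)]$, regarded as an element of $L_2(P_X)$, and $R=\psi^*(X)-U$. By (2), $E[R\mid Y,\phi(X)]=0$. Calculation (4) now reads

$$\Lambda(\psi^*,t^*)\ge\Lambda(U,t^*)+ER^2,$$

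and so $R=0$ almost surely. $\square$

LAL also take $\mathcal H$ to be a Hilbert space continuously embedded in $L_2(P_X)$, which allows the variance to be written through a covariance operator. That structure is not needed here.

## 5. Asymptotic analysis of linear PSVM

We now turn to the sampling results in Theorems 6 and 7 of LAL. As there, the observations are i.i.d., the dividing points are fixed, and $\tilde Y=\pm1$. LAL adapt the work of Jiang, Zhang and Cai (2008) after computing the gradient and Hessian of $L$. We use the convexity method of Hjort and Pollard (1993), with the slack in (3) as its remainder. That slack is the hinge version of the remainder in the identity of Knight (1998). Koo et al. (2008) obtained the corresponding expansion for the ordinary support vector machine, also by convexity.

### 5.1. Influence function

Take $EX=0$ and $p\ge2$, and write $\theta=(\psi^\top,t)^\top$ and $X^*=(X^\top,-1)^\top$. Let $\theta_0=(\psi_0^\top,t_0)^\top$ minimize $L$, and put $W=1-\tilde Y\theta_0^\top X^*$. With $E_n$ denoting the sample average, let $\hat\theta=(\hat\psi^\top,\hat t)^\top$ minimize

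$$L_n(\theta)=\psi^\top\Sigma_n\psi+\lambda E_n(1-\tilde Y\theta^\top X^*)^+ .$$

Centering at the sample mean would shift $\hat t$ and leave $\hat\psi$ unchanged. We allow two choices of $\Sigma_n$, each with an associated matrix $C$:

- (a) $\Sigma_n=\Sigma$ and $C=\Sigma$. This is the case analyzed in Section 7 of LAL.
- (b) $\Sigma_n$ is the sample variance matrix and $C=XX^\top$. Here we assume $E\|X\|^4<\infty$.

The smoothness we need is the following.

**Condition D.** The vector $\psi_0$ is nonzero. For each $\delta$ linearly independent of $\psi_0$, the variable $\psi_0^\top X$ has a conditional density $f(u\mid v,y)$ given $(\delta^\top X,\tilde Y)=(v,y)$. This density is continuous in $u$, and

$$(1+v^2)f(u\mid v,y)\le c(v,y)$$

for some function $c$ with $Ec(\delta^\top X,\tilde Y)<\infty$.

**Theorem 3.** *Under Condition D, the limit*

$$\Gamma=\lim_{\epsilon\downarrow0}\epsilon^{-1}E[X^*X^{*\top}I(0<W<\epsilon)]$$

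*exists. If $H=2\operatorname{diag}(\Sigma,0)+\lambda\Gamma$ is nonsingular, then*

$$\hat\theta=\theta_0-H^{-1}E_ns+o_P(n^{-1/2}),\qquad s=2(\psi_0^\top C,0)^\top-\lambda\tilde YI(W>0)X^*,$$

*where $s$ has mean zero and finite variance.*

The hypotheses are no stronger than those of LAL, whose expansion also presupposes that $\psi_0\ne0$ and that $H$ is invertible. In their Theorem 5, the last coordinate of condition 1 gives the continuity of $f$, and condition 3 dominates $f$. Condition 2, used for $\delta$ and $-\delta$, dominates $|vE(X_i\mid u,v,y)|f$. Summing over $i$ with weights $|\delta_i|$ then dominates $v^2f$.

In terms of densities,

$$\Gamma=\sum_{y=\pm1}P(\tilde Y=y)\,f_{\psi_0^\top X|\tilde Y}(t_0+y\mid y)\,E(X^*X^{*\top}\mid\psi_0^\top X=t_0+y,\ \tilde Y=y), \tag{5}$$

where each summand is taken in its continuous version. Thus $H$ is the Hessian of LAL, with the conditioning on $\tilde Y$ made explicit. Case (b) shows that estimating $\Sigma$ adds the term $2(XX^\top-\Sigma)\psi_0$ to the first $p$ coordinates of $s$.

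### 5.2. Asymptotic distribution of the estimated subspace

Take finitely many dividing points, indexed by $r$, and set

$$\hat M_n=\sum_r\hat\psi_r\hat\psi_r^\top,\qquad M_0=\sum_r\psi_{0r}\psi_{0r}^\top .$$

Let $\xi_r$ consist of the first $p$ coordinates of $-H_r^{-1}s_r$, and put $\Xi=\sum_r(\xi_r\psi_{0r}^\top+\psi_{0r}\xi_r^\top)$. Let $d=\dim\mathcal S_{Y|X}$. Write $P$ for the orthogonal projection onto $\mathcal S_{Y|X}$, and $Q=I_p-P$. Write $\hat P$ for the projection onto the span of the $d$ leading eigenvectors of $\hat M_n$.

**Corollary 1.** *If the hypotheses of Theorem 3 hold at each dividing point, then*

$$\sqrt n\operatorname{vec}(\hat M_n-M_0)\xrightarrow{\mathcal D}N(0,\operatorname{var}[\operatorname{vec}\Xi]).$$

*If, in addition, the linearity condition holds for a basis of $\mathcal S_{Y|X}$ and $\operatorname{rank}(M_0)=d$, then*

$$\sqrt n\operatorname{vec}(\hat P-P)\xrightarrow{\mathcal D}N\bigl(0,\operatorname{var}[\operatorname{vec}(Q\Xi M_0^\dagger+M_0^\dagger\Xi Q)]\bigr),$$

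*where $M_0^\dagger$ is the Moore–Penrose inverse.*

In case (a), the first assertion is Theorem 7 of LAL. We state the second for the projection because individual eigenvectors are not identified when eigenvalues coincide. Their covariance formula for individual eigenvectors, and their criterion for choosing $d$, are not treated here.

## Appendix: Proofs for Section 5

We use two standard facts about convex functions.

**(C1)** [Rockafellar (1970), Theorem 10.8.] If a sequence of finite convex functions on $\mathbb R^k$ has a finite limit at each point of a dense set, then it converges everywhere to a finite convex, hence continuous, function.

**(C2)** [Hjort and Pollard (1993), Basic Corollary.] Let $B_n$ be random convex functions such that $B_n(h)=\frac12h^\top Hh+G_n^\top h+o_P(1)$ for each $h$, where $H$ is positive definite and $G_n=O_P(1)$. Then the minimizers of $B_n$ equal $-H^{-1}G_n+o_P(1)$.

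**Proof of Theorem 3.** Denote the slack in (3) by

$$\rho(w,r)=(w-r)^+-(w-r)I(w>0).$$

It is convex in $r$. It equals $|r-w|$ when $w$ is strictly between $0$ and $r$, and it satisfies $0\le\rho(w,r)\le|r|$. It vanishes when $w$ is outside the closed interval with endpoints $0$ and $r$. For $h=(\delta^\top,\tau)^\top$, put $D=\tilde Yh^\top X^*$.

Suppose first that $\delta$ is linearly independent of $\psi_0$. Given $(\delta^\top X,\tilde Y)$, the variable $D$ is constant and $W$ has the continuous density

$$g(w)=f(t_0+\tilde Y(1-w)\mid\delta^\top X,\tilde Y).$$

In particular, $P(W=0)=0$. Since $D^2g(w)\le(1+\tau^2)\,c(\delta^\top X,\tilde Y)$, dominated convergence gives, as $\epsilon\downarrow0$,

$$
\begin{aligned}
\epsilon^{-1}E[D^2I(0<W<\epsilon)]&=E\Bigl[D^2\int_0^1g(\epsilon z)\,dz\Bigr]\to E[D^2g(0)],\\
\epsilon^{-2}E\rho(W,\epsilon D)&=E\Bigl[D^2\int_0^1(1-z)\,g(\epsilon zD)\,dz\Bigr]\to\tfrac12E[D^2g(0)].
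\end{aligned}
$$

Both left sides are finite and convex in $h$, and the first is a quadratic form. The vectors $h$ considered so far are dense. By (C1), the limit $\Gamma$ exists and, for every $h$,

$$E\rho(W,\epsilon D)=\tfrac12\epsilon^2h^\top\Gamma h+o(\epsilon^2). \tag{6}$$

Formula (5) follows by splitting $E[D^2g(0)]$ according to the value of $\tilde Y$.

By the definition of $\rho$,

$$L(\theta_0+\epsilon h)-L(\theta_0)=\epsilon h^\top Es+\epsilon^2\delta^\top\Sigma\delta+\lambda E\rho(W,\epsilon D).$$

The left side is nonnegative for every $h$, so (6) forces $Es=0$. The variance of $s$ is finite by the moment assumptions.

The same identity in the sample reads

$$n[L_n(\theta_0+h/\sqrt n)-L_n(\theta_0)]=G_n^\top h+\delta^\top\Sigma_n\delta+\lambda nE_n\rho(W,D/\sqrt n), \tag{7}$$

where

$$G_n=\sqrt n\{2(\psi_0^\top\Sigma_n,0)^\top-\lambda E_n[\tilde YI(W>0)X^*]\}.$$

In both cases (a) and (b) we have $\Sigma_n=E_nC+O_P(n^{-1})$. Hence $G_n=\sqrt nE_ns+o_P(1)=O_P(1)$.

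By (6), the mean of $nE_n\rho(W,D/\sqrt n)$ tends to $\frac12h^\top\Gamma h$. Its variance is at most

$$nE\rho^2(W,D/\sqrt n)\le E[D^2I(|W|\le|D|/\sqrt n)]\to0 .$$

Thus the convex function (7) equals $G_n^\top h+\frac12h^\top Hh+o_P(1)$, and it is minimized at $h=\sqrt n(\hat\theta-\theta_0)$. The matrix $H$ is positive semidefinite and nonsingular, so (C2) completes the proof. $\square$

**Proof of Corollary 1.** Theorem 3 gives $\hat\psi_r=\psi_{0r}+E_n\xi_r+o_P(n^{-1/2})$. Therefore

$$\hat M_n=M_0+E_n\Xi+o_P(n^{-1/2}),$$

and the central limit theorem yields the first assertion.

By Theorem 1 and the rank assumption, the range of $M_0$ is $\mathcal S_{Y|X}$. The projection onto the $d$ leading eigenvectors is a smooth function of a symmetric matrix wherever the $d$th eigenvalue exceeds the next [Kato (1966), Chapter II]. Let $\dot P$ be its derivative at $M_0$ in a symmetric direction $\Delta$. Differentiating $P^2=P$ gives $P\dot PP=Q\dot PQ=0$. Differentiating $MP=PM$ and multiplying on the left by $Q$ gives $Q\Delta P=Q\dot PM_0$. Since $\dot P$ is symmetric, it follows that

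$$\dot P=Q\Delta M_0^\dagger+M_0^\dagger\Delta Q .$$

The delta method gives the second assertion. $\square$

## References

Artemiou, A. and Dong, Y. (2016). Sufficient dimension reduction via principal $L_q$ support vector machine. *Electron. J. Stat.* **10** 783–805.

Cook, R. D. (1998). *Regression Graphics*. Wiley, New York.

Cook, R. D. (2007). Fisher lecture: Dimension reduction in regression. *Statist. Sci.* **22** 1–26.

Hjort, N. L. and Pollard, D. (1993). Asymptotics for minimisers of convex processes. arXiv:1107.3806.

Jiang, B., Zhang, X. and Cai, T. (2008). Estimating the confidence interval for prediction errors of support vector machine classifiers. *J. Mach. Learn. Res.* **9** 521–540.

Kato, T. (1966). *Perturbation Theory for Linear Operators*. Springer, New York.

Knight, K. (1998). Limiting distributions for $L_1$ regression estimators under general conditions. *Ann. Statist.* **26** 755–770.

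Koo, J.-Y., Lee, Y., Kim, Y. and Park, C. (2008). A Bahadur representation of the linear support vector machine. *J. Mach. Learn. Res.* **9** 1343–1368.

Lee, C. (2023). Sufficient dimension reduction for feature matrices. arXiv:2303.04286.

Li, B., Artemiou, A. and Li, L. (2011). Principal support vector machines for linear and nonlinear sufficient dimension reduction. *Ann. Statist.* **39** 3182–3210.

Li, K.-C. (1991). Sliced inverse regression for dimension reduction. *J. Amer. Statist. Assoc.* **86** 316–327.

Li, K.-C. and Duan, N. (1989). Regression analysis under link violation. *Ann. Statist.* **17** 1009–1052.

Rockafellar, R. T. (1970). *Convex Analysis*. Princeton Univ. Press, Princeton, NJ.

Shin, J., Shin, S. J. and Artemiou, A. (2024). The R package psvmSDR: A unified algorithm for sufficient dimension reduction via principal machines. arXiv:2409.01547.

Shin, S. J., Wu, Y., Zhang, H. H. and Liu, Y. (2017). Principal weighted support vector machines for sufficient dimension reduction in binary classification. *Biometrika* **104** 67–81.
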